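\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sh}{\mathfrak{A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\sgn}{sgn}

\title{Cohomology of the moduli space of trigonal curves\\ below degree $5g/3-1$}
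\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational cohomology of the moduli space $\T_g$ of trigonal curves lies in degrees at most $2g+2$, and Zheng computed it in degrees below $\lfloor g/4\rfloor$. For every $g\geq6$ we compute it, with its Hodge structure, in all degrees below $5g/3-1$. Besides the three tautological classes there are only one or two classes in this range, of odd degree close to $2g/3$. The main step is a bound on weights, which we derive from the structure of a braided Hopf algebra attached to smooth triple covers.
\end{abstract}

\section{Introduction and results}

Let $\T_g$ be the moduli space of smooth complex trigonal curves of genus $g$. For $g\geq5$ the $g^1_3$ is unique, and we identify $\T_g$ with the Hurwitz stack of triple covers of a genus $0$ curve. It is smooth of dimension $2g+1$. Canning and Larson \cite[Theorem 1.1]{CL} showed that its rational Chow ring is
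\begin{equation}\label{chow}
A^\bullet(\T_g)=\Q[\kappa_1]/(\kappa_1^3)\qquad(g\geq6).
\end{equation}
Zheng \cite{Zhe} proved that $H^i(\T_g;\Q)$ agrees with this ring for $i<\lfloor g/4\rfloor$, by applying Vassiliev's method to each stratum of the Maroni stratification. For stability results on related Hurwitz spaces, see \cite{LL,Ma3,Bia}.

The range in \cite{Zhe} is limited by the number of double points that impose independent conditions on curves in a Hirzebruch surface. We get around this limit by separating the cohomology according to weight. The part of low weight only involves configurations of at most two singular points, and it can be found in every degree. Put
$$K_g=\{\lfloor g/3\rfloor,\lceil g/3\rceil\},$$
a set with one element if $3\mid g$ and two otherwise.

\begin{prop}\label{low}
Let $g\geq 6$. The Hodge structure $W_{i+2}H^i(\T_g;\Q)$ is $\Q(-i/2)$ for $i=0,2,4$, it is $\Q(-k-1)$ for $i=2k+1$ with $k\in K_g$, and it is zero for all other $i$.
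\end{prop}

Most of the paper goes into showing that higher weights appear only in the top sixth of the possible degrees, up to a constant.

\begin{prop}\label{high}
Let $g\geq6$. If $i<5g/3-1$, then $H^i(\T_g;\Q)$ has weights at most $i+2$. If $i>2g+2$, then $H^i(\T_g;\Q)=0$.
\end{prop}

The two propositions together give our main result.

\begin{teo}\label{main}
For $g\geq6$ and $i<5g/3-1$,
$$H^i(\T_g;\Q)=\begin{cases}
\Q(-i/2),& i=0,2,4,\\
\Q(-k-1),& i=2k+1\text{ with }k\in K_g,\\
0,&\text{otherwise.}
\end{cases}$$
\end{teo}

The classes in degrees $0,2,4$ are $1,\kappa_1,\kappa_1^2$, so we also obtain the following.

\begin{cor}\label{cor}
Let $g\geq6$. The cycle class map $A^k(\T_g)\to H^{2k}(\T_g;\Q)$ is an isomorphism for $2k<5g/3-1$. The group $H^i(\T_g;\Q)$ has its stable value for all $i\leq2\lfloor g/3\rfloor$, but not for $i=2\lfloor g/3\rfloor+1$.
\end{cor}

\begin{rk}
The odd classes contribute $-\sum_{k\in K_g}q^{2g-k}$ to the compactly supported Hodge--Euler polynomial of $\T_g$. Multiplied by $|PGL_2(\mathbf F_q)|$, this is exactly the secondary term in the count of cubic extensions of $\mathbf F_q(t)$ \cite{Kur,Ahl}. The idea that this term comes from the upper bound on the Maroni invariant is due to Zhao \cite{Zha}. We make no use of point counts.
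\end{rk}

\begin{rk}
We do not claim that the bound $5g/3-1$ is optimal, and we do not determine the part of weight $\geq i+3$ in degrees $5g/3-1\leq i\leq 2g+2$. Classes of such weight do occur in genus $5$, where $H^{12}(\T_5;\Q)=\Q(-11)$ \cite{Zhe5}.
\end{rk}

The proof of Proposition \ref{high} uses the relation between Hurwitz spaces and quantum shuffle algebras found by Ellenberg, Tran and Westerland \cite{ETW}, in the sheaf-theoretic form of Kapranov and Schechtman \cite{KS16,KS20}. The idea of carrying the weight filtration over to the algebra is due to Ma \cite{Ma1}. For simply branched triple covers he obtained an estimate in the direction opposite to ours: in high degree the weights must be far from pure. The Fomin--Kirillov algebra plays a central role there, in \cite{Cha}, and here. The Hopf algebra of \emph{smooth} triple covers degenerates to one built from the Fomin--Kirillov algebra, a polynomial ring, and the tensor algebra of a seven-dimensional module $L$. A theorem of Pogorelsky and Vay \cite{PV19} shows that $L$ is invertible modulo projectives. This reduces our problem to a vanishing line for the shuffle algebra of $L$, which we prove directly.

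\subsection*{Outline}
Section 2 contains general lemmas on graded algebras. In Section 3 we study the Hopf algebra, and in Section 4 we deduce Proposition \ref{high}. Sections 5 and 6 prove Proposition \ref{low}; they follow the plan of \cite{Zhe} and do not depend on Sections 3 and 4.

\section{Notation and preliminary lemmas}

\subsection{Weights}
Cohomology of spaces has rational coefficients. If $X$ is a smooth variety or Deligne--Mumford stack, then $H^i(X)$ has weights $\geq i$. We call
$$H^{(m)}(X)=\bigoplus_i\gr^W_{i+m}H^i(X)$$
the part of \emph{excess} $m$. Let $P_m(X)$ be its Poincar\'e polynomial, in which a class of weight $w$ counts as $q^{w/2}$. We put $P(X)=P_0(X)+P_1(X)u+P_2(X)u^2$, and always compute modulo $u^3$.

\subsection{Graded algebras}
Algebras and coalgebras are over $\C$. Graded ones are connected and finite-dimensional in each degree, except for the bosonizations in Section 3. For a graded algebra $M$ with augmentation ideal $M^+$, set
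$$\delta(M)=\sup\{6j-n \mid \Tor^M_j(\C,\C)_n\neq0\}\geq0 .$$

\begin{lem}\label{tor}
\begin{itemize}
\item[a.] If $M^+$ lies in degrees $\geq d$, where $d\leq 6$, and $\Tor_2^M(\C,\C)$ lies in degrees $\geq12$, then $\delta(M)\leq6-d$. In particular $\delta(M)=0$ if $M^+$ lies in degrees $\geq 6$.
\item[b.] $\delta(M)\leq\delta(\gr M)$ for any multiplicative filtration that is finite in each degree.
\item[c.] If $M$ is free over a graded subalgebra $M'$ with $M'^+M=MM'^+$, then $\delta(M)\leq\delta(M')+\delta(M/MM'^+)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $N$ be a graded module, bounded below. Filtering $N$ by degree shows that each degree occurring in $\Tor_j^M(\C,N)$ occurs in $\Tor_j^M(\C,\C)\otimes N$. For (a), take for $N$ the second syzygy of $\C$ in a minimal resolution, which lies in degrees $\geq12$. The lowest degree of $\Tor_{j+2}$ then exceeds that of $\Tor_j$ by at least $12$. Part (b) follows by filtering the bar complex. Part (c) follows from the first observation and the Cartan--Eilenberg spectral sequence $\Tor^{M/MM'^+}(\C,\Tor^{M'}(\C,\C))\Rightarrow\Tor^M(\C,\C)$.
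\end{proof}

Vanishing lines for shuffle algebras, obtained from information in low degree as in (a), also appear in \cite{Ma2}.

\subsection{Shuffle algebras and slopes}
The cobar complex $\Omega K$ of a graded coalgebra $K$ has $(K^+)^{\otimes j}$ in cohomological degree $j$. Its cohomology $H^j(\Omega K)_n$ is dual to $\Tor_j^{K^*}(\C,\C)_n$, where $K^*$ is the graded dual algebra.

Let $(Y,c)$ be a positively graded braided vector space. The tensor algebra $T(Y)$ is a braided Hopf algebra in which $Y$ is primitive. The coproduct of a word is a sum over the subsets of its letters, the chosen letters being moved to the left by means of $c$. We write $\Sh(Y)=T(Y)^*$ for the dual quantum shuffle algebra. By \cite{ETW} (see also \cite{KS20}), the part $\Omega^{[m]}T(Y)$ of total word length $m$ is the Fox--Neuwirth cell complex of the configuration space of $m$ points in the plane, with coefficients $Y^{\otimes m}\otimes\sgn$. In particular
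\begin{equation}\label{etw}
H^j(\Omega^{[m]}T(Y))\cong H_{m-j}(\mathrm{Br}_m;Y^{\otimes m}\otimes\sgn),
\end{equation}
where $\mathrm{Br}_m$ is the braid group.

Suppose that $Y=\bigoplus_{h\geq0}Y_h$ has a second grading, called \emph{height}, such that
\begin{equation}\label{triang}
c(Y_h\otimes Y_{h'})\subset\bigoplus_{r\geq0}Y_{h'+r}\otimes Y_{h-r},
\end{equation}
and such that the component $c_0$ with $r=0$ is bijective. We call the components with $r>0$ \emph{transfers}. The transpose of $c$ also satisfies \eqref{triang}.

A word $w$ whose letters have heights $h_1,\dots,h_m$ defines a piecewise linear path $p_w$ on $[0,m]$, with $p_w(k)=h_1+\dots+h_k$. Its \emph{polygon} $\pi_w$ is the largest convex function below $p_w$. For $\mu\in\Q$, let $M_\mu\subset\Sh(Y)$ be spanned by $1$ and the words whose polygon is a segment of slope $\mu$. The next lemma is a variant of the Lyndon word bases of \cite{Rad79,Ufe} and of the slope decompositions of \cite{Neg}.

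\begin{lem}\label{slopes}
Each $M_\mu$ is a subalgebra, and $\delta(\Sh(Y))\leq\sum_\mu\delta(M_\mu)$.
\end{lem}
\begin{proof}
For polygons $\pi,\pi'$, let $\pi\boxplus\pi'$ be obtained by arranging the edges of both by increasing slope. Equivalently, $(\pi\boxplus\pi')(k)=\min_i(\pi(i)+\pi'(k-i))$.

The product of words $v,v'$ is a sum over shuffles, in which letters of $v'$ move to the left past letters of $v$. A transfer gives height to a letter which ends up to the left of the letter losing it, so it raises the path between the two. Let $w$ be a resulting word, and suppose $i$ of its first $k$ letters come from $v$. Then
\begin{equation}\label{path}
p_w(k)\geq p_v(i)+p_{v'}(k-i)\geq(\pi_v\boxplus\pi_{v'})(k).
\end{equation}
Hence $\pi_w\geq\pi_v\boxplus\pi_{v'}$, with the same endpoints. In particular $M_\mu$ is a subalgebra.

Let $\epsilon(\pi)$ be the integral of the square of the slope of $\pi$. It is additive under $\boxplus$. Integration by parts shows that it strictly decreases when a convex polygon is replaced by a higher one with the same endpoints. So $\epsilon(\pi_w)$ defines an increasing multiplicative filtration of $\Sh(Y)$. The associated graded algebra $\bigoplus_\pi\gr_\pi$ is graded by the monoid of polygons.

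Assume that $\pi_v$ and $\pi_{v'}$ have no slope in common and that $\pi_w=\pi_v\boxplus\pi_{v'}$. At each vertex $k$ of $\pi_w$, equality holds throughout \eqref{path}. This determines $i$ and excludes transfers across $k$. So the shuffle must cut $v$ and $v'$ at the vertices of their polygons and sort the pieces by slope, and there are no transfers at all. Consequently, if $\pi,\pi'$ have no common slope, the product $\gr_\pi\otimes\gr_{\pi'}\to\gr_{\pi\boxplus\pi'}$ is a composite of transposes of $c_0$, and it is bijective.

It follows that $\gr\Sh(Y)$ is free over $M_\mu$, and that $M_\mu^+$ generates the same left and right ideal. The quotient is the subalgebra spanned by the polygons with no edge of slope $\mu$. Now apply Lemma \ref{tor}(b), and then Lemma \ref{tor}(c) to one slope after another. Only finitely many slopes occur up to any given degree.
\end{proof}

\section{The Hopf algebra of smooth triple covers}

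\subsection{Structure}
Let $G=\mathfrak S_3$. Index its transpositions as $\sigma_i$ with $i\in\Z/3$, so that $\sigma_i\sigma_j\sigma_i=\sigma_{2i-j}$. Let $V$ be the Yetter--Drinfeld module over $G$ with basis $x_i$, where $x_i$ has degree $1$ and $G$-degree $\sigma_i$, and $\sigma_ix_j=-x_{2i-j}$. Its braiding is $x_i\otimes x_j\mapsto-x_{2i-j}\otimes x_i$. Let $W\subset V^{\otimes2}$ be spanned by the primitive elements $\sum_ix_ix_{i+1}$ and $\sum_ix_ix_{i-1}$, and put
$$A=T(V)/(W).$$
The leading monomials $x_0x_1$ and $x_0x_2$ of the relations have no overlap. So $A$ is Koszul, its Koszul dual coalgebra is $\C\oplus V\oplus W$, and its Hilbert series is $(1-3z+2z^2)^{-1}$.

The squares $x_i^2$ are primitive. Let $Q$ be their span and $I\subset A$ the ideal they generate. Then $\E=A/I$ is the Fomin--Kirillov algebra. Its Hilbert series is $(1+z)^2(1+z+z^2)$, and its space of primitive elements is $V$ \cite{MS}. Let $\EE=\E\#\C G$ be its bosonization, an ordinary Hopf algebra of dimension $72$ with $\Delta x_i=x_i\otimes1+\sigma_i\otimes x_i$. We need the following facts about Yetter--Drinfeld modules over $\EE$, that is, modules over its Drinfeld double.

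\begin{teo}[{Pogorelsky--Vay \cite{PV16}, \cite[Table 2 and Section 2]{PV19}}]\label{pv}
The simple Yetter--Drinfeld modules over $\EE$ have dimensions $1,7,7,10,12,24,24,36$. The last four are projective. The tensor product of the two seven-dimensional ones is the direct sum of the trivial module and the two $24$-dimensional ones.
\end{teo}

The relations of $A$ give $[x_0,x_1^2]=x_1x_0x_2-x_2x_0x_1=-[x_0,x_2^2]$, so $t=\sum_i x_i^2$ is central. Put
$$s_i=3x_i^2-t,\qquad y_i=s_{i+1}-s_{i-1},$$
and let $L_0$ be the span of the $s_i$. Then $Q=\C t\oplus L_0$. For each $i$, the pair $s_i,y_i$ is a basis of $L_0$ with $\sigma_is_i=s_i$ and $\sigma_iy_i=-y_i$.

Let $\gr A=\bigoplus I^r/I^{r+1}$. The algebra $\EE$ acts on it by the adjoint action, with $x_i\cdot a=x_ia-(\sigma_ia)x_i$. Let $L=\EE\cdot L_0$, and let $B\subset\gr A$ be the Hopf subalgebra generated by $V$ and $L_0$.

\begin{lem}\label{structure}
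We have $L=L_0\oplus L_1\oplus L_2$, where $L_h$ has degree $h+2$ and the dimensions are $2,3,2$. Moreover $\gr A=\C[t]\otimes B$ as Hopf algebras, and multiplication $T(L)\otimes\E\to B$ is bijective.
\end{lem}
\begin{proof}
Since $x_i$ commutes with $s_i$, we have $x_i\cdot s_i=0$. Hence $L_1=V\cdot L_0$ is spanned by the elements
$$d_i=x_i\cdot s_{i+1}=-x_i\cdot s_{i-1}.$$
We have $x_i\cdot d_i=0$. Applying the two relations in $W$ to the $s_j$ shows that $f_\pm=x_i\cdot d_{i\pm1}$ are independent of $i$. They span $L_2=V\cdot L_1$, and they are killed by every $x_i$, because $x_i^2=0$ in $\E$. So the dimensions are at most $2,3,2$.

The algebra $\gr A$ is generated by $V$ and $Q$. Thus multiplication $\C[t]\otimes T(L)\otimes\E\to\gr A$ is surjective. The identity
$$\frac{(1+z)^2(1+z+z^2)}{(1-z^2)(1-2z^2-3z^3-2z^4)}=\frac1{1-3z+2z^2}$$
shows that the dimensions are exactly $2,3,2$ and that this map is bijective.
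\end{proof}

The formulas also show that $\sigma_id_j=d_{2i-j}$. The $G$-degrees of $f_\pm$ are the two $3$-cycles, and the $3$-cycles fix $f_\pm$.

A superscript $[m]$ will denote the part with $m$ factors from $L$. This is a Hopf algebra grading on $B$ and on $\gr A$, which we call \emph{length}. The right coinvariants of the projection $B\#\C G\to\EE$ form a subalgebra that contains $L_0$ and is stable under the adjoint action. By a dimension count it equals $T(L)$. Radford's theorem \cite{Rad85} then gives
$$B\#\C G=T(L)\#\EE,$$
where $L$ is a Yetter--Drinfeld module over $\EE$ and $T(L)$ is its braided tensor algebra. As $G$ does not act on $L$ through an abelian quotient, some composition factor of $L$ has dimension greater than $1$. By Theorem \ref{pv}, $L$ is simple.

Expanding $\Delta d_i$ gives the coaction on $L_0\oplus L_1$:
\begin{equation}\label{coaction}
s\mapsto1\otimes s\quad(s\in L_0),\qquad d_i\mapsto\sigma_i\otimes d_i+x_i\otimes y_i .
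\end{equation}
The braiding $c(l\otimes l')=l_{(-1)}\cdot l'\otimes l_{(0)}$ satisfies \eqref{triang}, and $c_0$ is the braiding of $L$ as a Yetter--Drinfeld module over $G$. For $s\in L_0$ and $l\in L$ we get
\begin{equation}\label{braid}
\begin{gathered}
c(s\otimes l)=l\otimes s,\qquad c(d_i\otimes s)=\sigma_is\otimes d_i+d_i\otimes(s-\sigma_is),\\
c(d_i\otimes d_j)\in d_{2i-j}\otimes d_i+L_2\otimes L_0 .
\end{gathered}
\end{equation}

\subsection{A vanishing line for $T(L)$}

\begin{prop}\label{line}
We have $\delta(\Sh(L))\leq18$. In other words, $H^j(\Omega T(L))_n=0$ for $6j>n+18$.
\end{prop}
\begin{proof}
We apply Lemma \ref{slopes}. If $\mu=h/m$ in lowest terms, then the degrees in $M_\mu$ are multiples of $2m+h$. So $\delta(M_\mu)=0$ unless $\mu\in\{0,2,1,\frac12\}$. We show that these four slopes contribute at most $10,4,3,1$.

\smallskip
\emph{Slopes $0$ and $2$.} On $L_0\otimes L_0$ and on $L_2\otimes L_2$ the braiding is the flip. So $M_0$ and $M_2$ are ordinary shuffle algebras on two letters. They are polynomial rings on the Lyndon words \cite{Rad79}, whose lengths are $1,1,2,3,3,\dots$, and their $\Tor$ algebras are exterior. The generators of degree less than $6$ have degrees $2,2,4$ in $M_0$ and $4,4$ in $M_2$. Hence $\delta(M_0)=10$ and $\delta(M_2)=4$.

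\smallskip
\emph{Slope $1$.} Cut a word of $M_1$ into blocks at the points where its path touches its polygon. By \eqref{path}, a term of a product has at most as many blocks as the two factors together. Equality holds exactly when whole blocks are shuffled without transfers. For the filtration by number of blocks we therefore have $\gr M_1=\Sh(Y)$, where $Y$ is spanned by the blocks and is braided by $c_0$. Now $Y=L_1\oplus Y'$, with $Y'$ in degrees $\geq6$. Applying Lemma \ref{slopes} to $Y$, with height $0$ on $L_1$ and height $1$ on $Y'$, gives
$$\delta(M_1)\leq\delta(\Sh(L_1,c_0)).$$
By Lemma \ref{tor}(a) and \eqref{etw}, the right side is at most $3$ provided that
$$H_\bullet(\mathrm{Br}_m;L_1^{\otimes m}\otimes\sgn)=0\qquad\text{for }m=2,3.$$

For $m=2$ this holds because $c_0^3=1$ on $L_1^{\otimes2}$. The group $\mathrm{Br}_3$ permutes the tensors $d_i\otimes d_j\otimes d_k$. It preserves $i-j+k$, and it acts on $(i-j,j-k)$ through the standard map to $SL_2(\mathbf F_3)$. So $L_1^{\otimes3}$ is a sum of three copies of $\C[\mathbf F_3^2]$. The generator of the centre acts by $-1$ on odd functions, which therefore have no homology. The even functions, twisted by $\sgn$, form a five-dimensional representation $U$ of $\mathrm{Br}_3/\text{centre}=\Z/2*\Z/3$. The two generators act on $\{0\}\sqcup\PP^1(\mathbf F_3)$ as a double transposition and a $3$-cycle, and $\sgn$ takes the values $-1$ and $1$ on them. Hence $\dim U^{\Z/2}=2$ and $\dim U^{\Z/3}=3$. These subspaces meet in zero, since the cube of an elementary braid acts on $U$ by $-1$. So $U$ is their direct sum, and the Mayer--Vietoris sequence shows that $U$ has no homology.

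\smallskip
\emph{Slope $\frac12$.} This algebra lies in degrees divisible by $5$, and its degree $5$ part is dual to $L_1\otimes L_0$. By Lemma \ref{tor}(a), we get $\delta(M_{1/2})\leq1$ once there is no relation in degree $10$. Dually, we must show that the component
$$\Delta'\colon L^{\otimes4}\to(L_1\otimes L_0)\otimes(L_1\otimes L_0)$$
of the coproduct is surjective. Write $[i,j;s\otimes s']$ for $d_is\otimes d_js'$, and put $k=2i-j$. From \eqref{braid} we find
\begin{align}
\Delta'(d_i\,s\,d_j\,s')&=[i,j;s\otimes s']+[k,i;\sigma_is'\otimes s],\label{first}\\
\Delta'(d_i\,d_j\,s\,s')&=[i,j;\sigma_js\otimes s']+[i,j;\sigma_js'\otimes s]+[k,i;\sigma_is\otimes s']\notag\\
&\qquad+[k,i;\sigma_is'\otimes s]+[k,i;\sigma_is'\otimes(s-\sigma_js)].\label{second}
\end{align}
In \eqref{first} the letters moved to the left are those in positions $12$ and $34$. In \eqref{second} they are those in positions $13,14,23,24,34$; only the last term involves a transfer, from $d_j$ to $s$.

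We now compute in the cokernel of $\Delta'$. By \eqref{first}, relation \eqref{second} becomes
$$\bigl[i,j;\bigl((\sigma_j-1)\otimes1\bigr)(2\,s\otimes s'+s'\otimes s)\bigr]=0 .$$
The tensors $2s\otimes s'+s'\otimes s$ span $L_0\otimes L_0$, so $[i,j;y_j\otimes L_0]=0$ for all $i,j$. Using \eqref{first} twice gives $[i,j;s\otimes s']=[j,k;\sigma_ks\otimes\sigma_is']$, so also $[i,j;y_k\otimes L_0]=0$. If $i\neq j$, then $y_j$ and $y_k$ span $L_0$, and all $[i,j;\cdot]$ vanish. If $i=j$, then \eqref{first} gives $[i,i;L_0\otimes y_i]=0$ and $2[i,i;s_i\otimes s_i]=0$. Thus the cokernel is zero.
\end{proof}

\subsection{From $T(L)$ to $A$}
The cohomology of $\E$ itself has no vanishing line as strong as that of Proposition \ref{line}. The next lemma will show that it does not interfere in length at least $2$.

\begin{lem}\label{stable}
The endomorphism $c-1$ of $L\otimes L$ factors through an injective $\EE$-comodule.
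\end{lem}
\begin{proof}
Injective comodules form a tensor ideal, so finite-dimensional $\EE$-comodules modulo injectives form a monoidal category. Projective modules over the Drinfeld double are injective as comodules. By Theorem \ref{pv}, $L$ is invertible in this category, and hence $c$ is a scalar there.

The comodule map $\iota\colon\C\to L\otimes L$, $1\mapsto s_0\otimes s_0$, satisfies $c\iota=\iota$. So the scalar is $1$ unless $\iota$ factors through an injective comodule $J$. Suppose that it does. The dual algebra $\Lambda=\E^*$ is a local Frobenius algebra which acts on every $\EE$-comodule, and $J$ is free over it. Let $\partial\in\Lambda$ be dual to $x_0$. The image of $1$ lies in the socle of $J$, which is contained in $\partial J$. By \eqref{coaction} we would get
$$s_0\otimes s_0\in\partial(L_1\otimes L_0\oplus L_0\otimes L_1)\subset y_0\otimes L_0+L_0\otimes y_0,$$
which is false.
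\end{proof}

\begin{lem}\label{long}
If $m\geq2$ and $6j>n+26$, then $H^j(\Omega^{[m]}\gr A)_n=0$.
\end{lem}
\begin{proof}
The cohomology of $\Omega\,\C[t]$ is spanned by $1$ and one class with $(j,n)=(1,2)$. By the K\"unneth formula, it is enough to show that $H^j(\Omega^{[m]}B)$ lies in degrees $\geq6j-22$.

Put $N=\Omega^{[m]}T(L)$. This is a bounded complex of graded $\EE$-comodules, hence of graded modules over $\Lambda$, which we place in degrees $-4,\dots,0$. Comodules over $B\#\C G=T(L)\#\EE$ are $T(L)$-comodules in the category of $\EE$-comodules. Resolving $\C$ by the cobar resolution over $T(L)$ gives
$$\Omega^{[m]}B\simeq\RHom_{B\#\C G}(\C G,\C)^{[m]}\simeq\RHom_\EE(\C G,N)\simeq\RHom_\Lambda(\C,N).$$

Each term of $N$ is a sum of copies of $L^{\otimes m}$, and the differentials are signed sums of braids. By Lemma \ref{stable}, every braid acts as the identity on the Tate cohomology $\widehat{\mathrm{Ext}}_\Lambda(\C,L^{\otimes m})$. The spectral sequence computing the Tate cohomology of $N$ therefore starts with the complex
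$$\widehat{\mathrm{Ext}}_\Lambda(\C,L^{\otimes m})\otimes\Omega^{[m]}\C[x],$$
where $x$ is primitive of length one. For $m\geq2$ this complex is acyclic. So the Tate cohomology of $N$ vanishes, and the norm map
$$\mathrm{soc}(\Lambda)\otimes^{\mathbf L}_\Lambda N\longrightarrow\RHom_\Lambda(\C,N)$$
is a quasi-isomorphism.

By the bar resolution, $H^j$ of the left side is built from subquotients of the spaces $\mathrm{soc}(\Lambda)\otimes(\Lambda^+)^{\otimes p}\otimes H^{j+p}(N)$ with $p\geq0$. By Proposition \ref{line} these lie in degrees at least
$$-4-4p+6(j+p)-18\geq6j-22.\qedhere$$
\end{proof}

\begin{prop}\label{filtered}
Let $A=\Fil^0\supset\Fil^1\supset\cdots$ be a filtration by graded subspaces, compatible with the coproduct, such that $\Fil^1A_0=\Fil^1A_1=0$ and $\Fil^2A_2=0$. Give $\Omega A$ the tensor product filtration. Then the map
$$H^j(\Fil^3\Omega A)_n\to H^j(\Omega A)_n$$
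is zero for $6j>n+26$.
\end{prop}
\begin{proof}
The projection $\gr A\to V\oplus Q$ induces a map of coalgebras $\varphi$ from $\gr A$ to the tensor coalgebra on $V\oplus Q$. It preserves length.

We claim that $\varphi$ is injective on the subcoalgebra of length $\leq1$. It suffices to check that the primitive elements of this subcoalgebra lie in $V\oplus Q$. In length $0$ they form $V\oplus\C t$. A primitive element of length $1$ lies in $B$ and is right coinvariant, so it lies in $L$. The primitive elements in $L_h$ form an $\EE$-subcomodule, and under the action they generate a Yetter--Drinfeld submodule contained in heights $\geq h$. Since $L$ is simple, there are no nonzero ones for $h>0$. This proves the claim, so $\ker\varphi$ lies in length $\geq2$.

Let $a\in\Fil^{r+1}A\cap I^r$, with class $\bar a\in I^r/I^{r+1}$. Each component of $\varphi(\bar a)$ has exactly $r$ factors $Q$. It is the image of a component of an iterated coproduct of $a$ in a tensor product of $r$ copies of $A_2$ and some copies of $A_1$. On such a product $\Fil^{r+1}$ is zero, so $\varphi(\bar a)=0$. Taking $r=0,1,2$ in turn, we find that
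$$\Fil^1A\subset I,\qquad\Fil^2A\subset I^2,$$
and that the image of $\Fil^3A$ in $I^2/I^3$ has length $2$.

Now give $\Omega A$ the $I$-adic filtration, whose associated graded complex is $\Omega\gr A$. Let $\Omega'\subset I^2\Omega A$ be the preimage of the length $2$ summand of $I^2\Omega A/I^3\Omega A$. We have just shown that $\Fil^3\Omega A\subset\Omega'$. The graded pieces of $\Omega'$ are this summand and the parts of $\Omega\gr A$ of $I$-adic degree $r\geq3$. The cohomology of $\Omega\,\C[t]$ has $I$-adic degree at most $1$, so the cohomology of all these pieces lies in length $\geq2$. By Lemma \ref{long}, $H^j(\Omega')_n=0$ for $6j>n+26$.
\end{proof}

\section{Weights on Hurwitz spaces}

The braid action on $n$-tuples of transpositions in $G$ defines a finite \'etale cover of the space of reduced divisors in $\Sym^n\C$. Let $\overline\HH_n$ be the normalization of $\Sym^n\C$ in this cover. Let $\HH_n\subset\overline\HH_n$ be the open set where all multiplicities are at most $2$ and the monodromy around each double point is a $3$-cycle. The three factorizations of a $3$-cycle into two transpositions form one orbit of $\mathrm{Br}_2$. Hence $\HH_n$ is smooth. Its points are the smooth, possibly disconnected triple covers of $\C$ with branch divisor of degree $n$ and with sheets numbered near $-i\infty$.

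Let $\beta\colon\HH_n\to\Sym^n\C$ be the branch map, and put $\FF_n=\beta_!\Q[n]$. All complexes below are constructible for the stratification of $\Sym^n\C$ by multiplicities.

For a composition $\lambda=(n_1,\dots,n_j)$ of $n$, let $S_\lambda$ be the set of divisors lying on exactly $j$ vertical lines, with degree $n_k$ on the $k$-th line from the left. Put
$$\Phi_\lambda(\mathcal P)=R\Gamma_c(S_\lambda,\mathcal P)[j].$$
The following lemma is essentially due to Kapranov and Schechtman.

\begin{lem}\label{exact}
A complex $\mathcal P$ is perverse if and only if every $\Phi_\lambda(\mathcal P)$ is concentrated in degree $0$. For perverse $\mathcal P$, the groups $H^\bullet_c(\Sym^n\C,\mathcal P)$ are computed by a complex $C^\bullet(\mathcal P)$, exact in $\mathcal P$, whose $j$-th term is the sum of the $\Phi_\lambda(\mathcal P)$ over all $\lambda$ with $j$ parts.
\end{lem}
\begin{proof}
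Let $\mathcal P'$ be a perverse sheaf on $\C^n$, smooth along the complexification of a real hyperplane arrangement, and let $\tau$ be a real face. By \cite{KS16}, in Verdier dual form, $R\Gamma_c(\tau+i\R^n,\mathcal P')$ is concentrated in degree $\dim\tau$. The preimage of $S_\lambda$ in $\C^n$ is a disjoint union of such tubes for the braid arrangement, with $\dim\tau=j$. Every simple perverse sheaf on $\Sym^n\C$ is a summand of the direct image of some $\mathcal P'$. Hence $\Phi_\lambda$ takes perverse sheaves to vector spaces in degree $0$, and is exact.

Suppose that $\mathcal P\neq0$ is perverse, and let $\lambda$ be the type of a stratum of largest dimension in its support. Then $S_\lambda$ meets the support in a single cell, so $\Phi_\lambda(\mathcal P)\neq0$. Applying this to perverse cohomology sheaves proves the converse. Finally, $C^\bullet(\mathcal P)$ is the only nonzero row in the spectral sequence of the decomposition into the $S_\lambda$.
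\end{proof}

\begin{lem}\label{cobar}
The complex $\FF_n$ is perverse, and $C^\bullet(\FF_n)\otimes\C\cong(\Omega A)_n$. The subcomplexes $C^\bullet(W_{n-r}\FF_n)$ correspond to $(\Fil^r\Omega A)_n$, for a filtration of $A$ as in Proposition \ref{filtered}.
\end{lem}
\begin{proof}
We have $S_\lambda\cong\R^j\times\prod_k\Sym^{n_k}\R$, compatibly with the stratification, so $\Phi_\lambda$ can be computed with the vertical lines fixed. Choose disjoint vertical strips around them. Over the product of the symmetric powers of the strips, the pair $(\overline\HH_n,\HH_n)$ is analytically the product of the pairs $(\overline\HH_{n_k},\HH_{n_k})$. Thus $\FF_n$ is the external product of the $\FF_{n_k}$ there, and
\begin{equation}\label{kunneth}
\Phi_\lambda(\FF_n)=\bigotimes_k\Phi_{(n_k)}(\FF_{n_k}).
\end{equation}

On one vertical line, list the branch points from the bottom, and measure monodromy along paths from $-i\infty$ that stay to the right of the line. The covers branched on this line form cells, indexed by words in the nontrivial elements of $G$. The cellular coboundary replaces a $3$-cycle by the sum of its three factorizations, with a sign depending on its position. So $\bigoplus_n\Phi_{(n)}(\FF_n)\otimes\C$ is the cobar construction of the coalgebra $\C\oplus V\oplus W$, with $V^{\otimes n}$ placed in degree $0$. Since $A$ is Koszul, its cohomology is $A$, in degree $0$. By \eqref{kunneth} and Lemma \ref{exact}, $\FF_n$ is perverse.

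Let $\mathcal J_n$ be the extension by zero of the restriction of $\FF_n$ to reduced divisors. Then $C^\bullet(\mathcal J_n)\otimes\C$ is the Fox--Neuwirth complex $(\Omega T(V))_n$. The natural map $\mathcal J_n\to\FF_n$ induces the projection $T(V)\to A$ on each tensor factor. This identifies the differential of $C^\bullet(\FF_n)\otimes\C$ with that of $\Omega A$.

The sheaf $\FF_n$ underlies a mixed Hodge module of weights $\leq n$, obtained by an extension by zero followed by a finite direct image. These operations, and weight filtrations, are compatible with restriction to analytic open sets and with external products \cite{Sai}. Put $\Fil^rA_n=\Phi_{(n)}(W_{n-r}\FF_n)\otimes\C$. Then \eqref{kunneth} identifies the filtration $C^\bullet(W_{n-r}\FF_n)$ with the tensor product filtration; compare \cite{Ma1}. The differential preserves it, so the coproduct of $A$ does too. Finally $\FF_1$ is pure. The sheaf $\FF_2$ has weights $1$ and $2$, because $\HH_2$ is the complement of a smooth divisor in the smooth surface $\overline\HH_2$. So $\Fil^1A_1=0$ and $\Fil^2A_2=0$.
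\end{proof}

\begin{prop}\label{affine}
Let $n\geq1$. If $6i<5n-26$, then $H^i(\HH_n)$ has weights at most $i+2$. If $i\geq n$, then $H^i(\HH_n)=0$.
\end{prop}
\begin{proof}
Put $j=n-i$. The group $H^i(\HH_n)$ is Poincar\'e dual to $H_c^{n+j}(\HH_n)=H^j_c(\Sym^n\C,\FF_n)$. This vanishes for $j\leq0$ by Lemma \ref{exact}.

The condition $6i<5n-26$ reads $6j>n+26$. By Lemma \ref{cobar} and Proposition \ref{filtered}, $H_c^j(\Sym^n\C,\FF_n)$ then injects into $H^j_c(\Sym^n\C,\mathcal P)$, where $\mathcal P=\FF_n/W_{n-3}\FF_n$. The strata are invariant under scaling, so $R\Gamma_c(\Sym^n\C,\mathcal P)$ is the costalk of $\mathcal P$ at the origin. Taking a costalk does not lower weights. Hence $H^{n+j}_c(\HH_n)$ has weights $\geq n+j-2$, and duality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
Let $\T_g^\dagger$ be the stack of smooth connected genus $g$ triple covers of a fixed $\PP^1$. It is smooth of dimension $n=2g+4$, and it is a $PGL_2$-bundle over $\T_g$. Stratify it by the multiplicity $r\in\{0,1,2\}$ of $\infty$ in the branch divisor. The stratum with given $r$ is smooth of codimension $r$. Its coarse space is a union of components of $\HH_{n-r}/G$, namely those where the monodromy is transitive and has order $r+1$ at infinity.

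By the Gysin spectral sequence, $H^i(\T_g^\dagger)$ is built from subquotients of the groups $H^{i-2r}(\HH_{n-r})(-r)$. Proposition \ref{affine} shows that it has weights $\leq i+2$ for $6i<5n-26=10g-6$, and that it vanishes for $i>n+1$.

The group $PGL_2$ has the rational cohomology of a $3$-sphere, which gives exact sequences
$$H^{i-1}(\T_g^\dagger)\to H^{i-4}(\T_g)(-2)\to H^i(\T_g)\to H^i(\T^\dagger_g).$$
The bound on weights follows by induction on $i$. If $H^i(\T_g)$ is the top nonzero group, then $H^{i+3}(\T_g^\dagger)\neq0$, so $i\leq n-2=2g+2$.
\end{proof}

\section{Vassiliev's spectral sequence in low weight}

We use the description of the Maroni strata recalled in \cite{Zhe}. Write $g+2=2k+3e$ with integers $k,e\geq0$. A trigonal curve of Maroni invariant $e$ lies on the Hirzebruch surface $\mathbb F_e$, with equation
$$f=f_3z^3+f_2z^2+f_1z+f_0,$$
where $f_3,f_2,f_1,f_0$ are binary forms of degrees $k,k+e,k+2e,k+3e$. Let $E$ be the section $z=\infty$. Let $\Gamma$ be the vector space of all such $f$, let $v=\dim\Gamma$, and let $X_e\subset\Gamma$ be the open set of equations of smooth curves. The linear system is very ample for $k\geq1$. We assume $g\geq6$, so that $k\leq2$ implies $e\geq2$. Define
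$$R_k=\begin{cases}
1+(q^2+q^3)u+q^5u^2,&k\geq3,\\
1+(q^2+q^3)u+q^4u^2,&k=2,\\
1+q^{k+1}u,&k=0,1.
\end{cases}$$

\begin{lem}\label{vass}
The complement of $X_e$ in $\Gamma$ contains a hypersurface. There are polynomials $\theta_1,\theta_2$ in $q$ with nonnegative coefficients such that
$$P(X_e)=(1+qu)(1+q^2u)R_k-(1+u)(\theta_1u+\theta_2u^2).$$
\end{lem}
\begin{proof}
Put $Z_0=\Gamma$ if $k\geq2$, and $Z_0=\{f_3\neq0\}$ if $k\leq1$. A curve with $f_3=0$ is singular at the zeros of $f_2$ on $E$, so $X_e\subset Z_0$. Let $Z_m$ be the space of pairs consisting of $f\in Z_0$ and a set of $m$ distinct singular points of $f$. We use Vassiliev's spectral sequence in the form
$$E_1^{m,l}=H^l_c(Z_m;\pm\Q)\Longrightarrow H_c^{m+l}(X_e),$$
where $\pm\Q$ is the sign local system; see \cite{Vas,DH}. It comes from the alternating part of cohomological descent for the proper surjection $Z_1\to Z_0\setminus X_e$, and it respects weights.

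Since $H^l_c$ has weights $\leq l$, after Poincar\'e duality the column $m$ only contributes in excess $\geq m$. So we only need $m\leq2$. An affine cell of dimension $v-a$ in $Z_m$ contributes $q^au^m$. The space of unordered pairs of distinct points in an affine space has no cohomology with coefficients $\pm\Q$ \cite[Lemma 2]{Vas}.

\emph{Case $k\geq3$.} The section $E$ and one fibre divide $\mathbb F_e$ into cells of dimensions $2,1,1,0$. One singular point imposes three conditions, and two impose six. For two points in different fibres, this is because the multiples of the square of the equation of one fibre still give a very ample system. For two points in the same fibre, it is because restriction to the doubled fibre is surjective. So $Z_1$ and $Z_2$ are vector bundles over the configuration spaces. Only pairs of points in different cells contribute, and the first three columns give $(1+qu)(1+q^2u)^2(1+q^3u)$.

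\emph{Case $k=2$.} Two points which are not both on $E$ still impose six conditions. The argument for points in one fibre is unchanged. For a point off $E$, its first-order jets are generated by varying $f_1$ and $f_0$ among the multiples of the square of the equation of the other fibre. Two points on $E$ impose five conditions: $f_3=0$, and $f_2$ vanishes at both. So one term $q^5u^2$ in the previous count becomes $q^4u^2$.

\emph{Case $k\leq1$.} No $f\in Z_0$ is singular at a point of $E$. Fix $f_3$. One or two points off $E$, in different fibres, impose independent conditions on $(f_1,f_0)$. Two singular points in one fibre force $f$ to vanish on that fibre. For a fixed fibre, this part of $Z_2$ is empty or is an affine bundle over the space of pairs of points in $\C$, so it contributes nothing. Using the two cells of $\mathbb F_e\setminus E$, and letting $f_3$ vary in $\C^{k+1}\setminus\{0\}$, we get $(1+qu)(1+q^2u)(1+q^{k+1}u)$.

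In every case the total is $(1+qu)(1+q^2u)R_k$. The differentials, including those coming from our stratifications of the $Z_m$, cancel terms of equal weight and consecutive excess. The constant term survives. This gives the formula. In every case we also have $\dim Z_1=v-1$ and $\dim Z_2\leq v-2$, so the image of $Z_1$ has dimension $v-1$.
\end{proof}

Let $N_e\subset\T_g$ be the stratum of curves with Maroni invariant $e$. It is the quotient of $X_e$ by the connected group of automorphisms of the ruled surface together with its line bundle. Let $\C^*\times SL_2$ act by scalars and on the coordinates of the base, and put $Y_e=[X_e/(\C^*\times SL_2)]$. Up to isogeny and a unipotent radical, the rest of the group is $\C^*$ if $e>0$, and $SL_2$ if $e=0$. So $Y_e\to N_e$ has a Gysin sequence, with an algebraic Euler class $\xi\in H^{2d}(N_e)$. Here $d=1$ if $e>0$, and $d=2$ if $e=0$.

\begin{prop}\label{strata}
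The ring $H^{(0)}(N_e)$ is generated by $\xi$, we have $H^{(2)}(N_e)=0$, and
$$P_0(N_e)-P_1(N_e)=\begin{cases}
1-q^3,&e=0,\\
(1+q)(1-q^3),&e>0,\ k\geq3,\\
1+q-q^3,&k=2,\\
1+q,&k=1,\\
1,&k=0.
\end{cases}$$
\end{prop}
\begin{proof}
We first prove a Leray--Hirsch decomposition, as in \cite{PS,Zhe}. By Lemma \ref{vass}, there is a nowhere vanishing homogeneous polynomial of positive degree on $X_e$. Hence $P(X_e)=(1+qu)P(\PP X_e)$. The Euler class of the $SL_2$-bundle $\PP X_e\to Y_e$ is nilpotent, because the stabilizers are finite. If its $r$-th power is the first to vanish, the Gysin sequence produces a term $q^{2r}u$ in $P(\PP X_e)$. Lemma \ref{vass} gives $2r\leq3$. So this Euler class is zero, and
$$P(X_e)=(1+qu)(1+q^2u)P(Y_e).$$

Write $R_k=1+R'u+R''u^2$. Comparing with Lemma \ref{vass}, we get $P_0(Y_e)=1$ and
$$R'-P_1(Y_e)=\theta_1,\qquad R''-P_2(Y_e)+(q+q^2)\theta_1=\theta_1+\theta_2 .$$
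Suppose that $\theta_1\neq0$, and let $a$ be its lowest exponent. The first equation gives $a\leq3$. Since $q^4$ divides $R''$, the coefficient of $q^a$ in the second equation is at most $0$ on the left and positive on the right. This is impossible. Thus $P_1(Y_e)=R'$, and $P_2(Y_e)\leq R''$ coefficientwise.

The Gysin sequence of $Y_e\to N_e$ splits into exact sequences
$$0\to\operatorname{coker}\bigl(\xi\,|\,H^{(m)}(N_e)\bigr)\to H^{(m)}(Y_e)\to\ker\bigl(\xi\,|\,H^{(m-1)}(N_e)\bigr)(-d)\to0 .$$
On the finite-dimensional space $H^{(m)}(N_e)$, the kernel and cokernel of the nilpotent operator $\xi$ have the same dimension $a_m$. We obtain
$$a_0=1,\qquad a_0+a_1=R'(1),\qquad a_1+a_2\leq R''(1)=R'(1)-1 .$$
The first equality says that $\xi$ generates $H^{(0)}(N_e)$. The other two force $a_2=0$, so that $H^{(2)}(N_e)=0$, and they force $P_2(Y_e)=R''$. The alternating sum of the sequences for $m=0,1,2$ now gives
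$$(1-q^d)\bigl(P_0(N_e)-P_1(N_e)\bigr)=1-R'+R'',$$
which is the stated formula.
\end{proof}

\section{Maroni stratification}

\begin{proof}[Proof of Proposition \ref{low}]
The strata $N_e$ are indexed by the $e\equiv g \pmod 2$ with $0\leq e\leq(g+2)/3$. The stratum $N_e$ is smooth of codimension $\nu_e=\max(e-1,0)$. The Gysin spectral sequence converging to $H^\bullet(\T_g)$ starts from the groups $H^{\bullet-2\nu_e}(N_e)(-\nu_e)$. The shift and the twist together leave the excess unchanged, and each differential lowers it by one. By Proposition \ref{strata} there is nothing in excess $2$. Hence $H^{(2)}(\T_g)=0$, and
$$P_0(\T_g)-P_1(\T_g)=\sum_eq^{\nu_e}\bigl(P_0(N_e)-P_1(N_e)\bigr).$$

Let $s\geq2$ be the largest Maroni invariant. It is the only one with $k\leq2$. The other strata contribute
$$(1+q+\dots+q^{s-2})(1-q^3)=(1+q+q^2)(1-q^{s-1}),$$
whether $g$ is even or odd. Adding the last stratum gives
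$$P_0(\T_g)-P_1(\T_g)=1+q+q^2-\begin{cases}
q^s+q^{s+1},&g=3s-2,\\
q^{s+1},&g=3s,\\
q^{s+1}+q^{s+2},&g=3s+2.
\end{cases}$$
In all three cases the subtracted polynomial is $\sum_{l\in K_g}q^{l+1}$. Its exponents are at least $3$, since $g\geq6$.

The excess $0$ part of each stratum is spanned by algebraic classes. Add the strata one at a time. Each Gysin sequence is right exact in excess $0$, and algebraic cycles extend by taking closures. So $H^{(0)}(\T_g)$ is spanned by algebraic classes, and \eqref{chow} gives $P_0(\T_g)\leq1+q+q^2$ coefficientwise. It follows that
$$P_0(\T_g)=1+q+q^2,\qquad P_1(\T_g)=\sum_{l\in K_g}q^{l+1},$$
and that $1,\kappa_1,\kappa_1^2$ is a basis of $H^{(0)}(\T_g)$. A class of weight $2l+2$ and excess $1$ has degree $2l+1$. Finally, a one-dimensional rational Hodge structure is of Tate type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
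For $i<5g/3-1$, Proposition \ref{high} gives $H^i(\T_g)=W_{i+2}H^i(\T_g)$, and Proposition \ref{low} computes this group. The corollary follows because the even classes are the powers of $\kappa_1$, and because $2\lfloor g/3\rfloor+1<5g/3-1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ahl} V. Ahlquist, \emph{On the counting function of cubic function fields}, arXiv:2504.12160.
\bibitem{Bia} A. Bianchi, \emph{Stable rational cohomology splitting of moduli of branched covers of curves}, arXiv:2609.36884.
\bibitem{CL} S. Canning and H. Larson, \emph{Chow rings of low-degree Hurwitz spaces}, J. Reine Angew. Math. 789 (2022).
\bibitem{Cha} K. Chang, \emph{Hurwitz spaces, Nichols algebras, and Igusa zeta functions}, arXiv:2306.10446.
\bibitem{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion--exclusion}, Compos. Math. 160 (2024).
\bibitem{ETW} J. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.
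\bibitem{KS16} M. Kapranov and V. Schechtman, \emph{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. 183 (2016).
\bibitem{KS20} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020).
\bibitem{Kur} M. Kural, \emph{The geometry of secondary terms in arithmetic statistics}, arXiv:2504.17909.
\bibitem{LL} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.
\bibitem{Ma1} Z. Y. Ma, \emph{Weight filtration of Hurwitz spaces and quantum shuffle algebras}, arXiv:2601.03871.
\bibitem{Ma2} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\mathbb F_q[t]$}, arXiv:2606.26440.
\bibitem{Ma3} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$}, arXiv:2611.23721.
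\bibitem{MS} A. Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. 267 (2000).
\bibitem{Neg} A. Negu\c t, \emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).
\bibitem{PS} C. Peters and J. Steenbrink, \emph{Degeneration of the Leray spectral sequence for certain geometric quotients}, Mosc. Math. J. 3 (2003).
\bibitem{PV16} B. Pogorelsky and C. Vay, \emph{Verma and simple modules for quantum groups at non-abelian groups}, Adv. Math. 301 (2016).
\bibitem{PV19} B. Pogorelsky and C. Vay, \emph{On the representation theory of the Drinfeld double of the Fomin--Kirillov algebra $\mathcal{FK}_3$}, Algebr. Represent. Theory 22 (2019); arXiv:1707.02091.
\bibitem{Rad79} D. Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979).
\bibitem{Rad85} D. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra 92 (1985).
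\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem{Ufe} S. Ufer, \emph{PBW bases for a class of braided Hopf algebras}, J. Algebra 280 (2004).
\bibitem{Vas} V. Vassiliev, \emph{How to calculate homology groups of spaces of nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst. Math. 225 (1999).
\bibitem{Zha} Y. Zhao, \emph{On sieve methods for varieties over finite fields}, Ph.D. thesis, University of Wisconsin--Madison, 2013.
\bibitem{Zhe5} A. Zheng, \emph{Rational cohomology of the moduli space of trigonal curves of genus 5}, arXiv:2007.12150.
\bibitem{Zhe} A. Zheng, \emph{Stable cohomology of the moduli space of trigonal curves}, arXiv:2106.07245.
\end{thebibliography}

\end{document}
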